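\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Onset of Taylor vortices between co-rotating cylinders:\\ the critical wave number and exchange of stabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-12mm}

\noindent{\bf Abstract.}
We consider axisymmetric perturbations of the Couette flow between rigid cylinders rotating in the same direction. If the ratio of the radii is at least $1/2$, we prove that the neutral curve attains its minimum at a single wave number and that this minimum is non-degenerate. For every ratio of the radii, and also for periodically modulated rotation, we prove that the leading Floquet multiplier is positive, simple and strictly increasing in the Reynolds number. As a consequence we describe all time-periodic perturbations in the infinite annulus up to the critical Taylor number.

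\section{Introduction}

Anyone who repeats the experiment of G.I. Taylor \cite{Ta} notices two things. The vortices which replace the circular flow stand still, and they have a definite height, although a long apparatus prescribes none. Neither observation follows from a general principle. The linearized operator is not self-adjoint and has complex eigenvalues \cite{DH}, so the first instability might be oscillatory. Likewise, two different wavelengths might become unstable at the same speed of rotation.

V.I. Yudovich \cite{Yu1}, see also W. Velte \cite{Ve}, proved that for each axial wave number $a>0$ there is a least Taylor number $T_0(a)$ at which a steady perturbation exists. The function $T_0$ is analytic and tends to infinity as $a\to0$ and as $a\to\infty$. Whether its minimum is attained at only one point is stated as an open question by Bian, Grenier, Iooss and Yang \cite{B1}. Even in the self-adjoint limit of a narrow gap and almost equal angular velocities, they take the uniqueness and the non-degeneracy of the minimum from a computation. We prove both properties whenever the ratio of the radii is at least $1/2$, for all co-rotating flows which violate Rayleigh's stability criterion. Our estimates do not reach wider gaps, and there this question stays open.

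The assertion that the first instability is not oscillatory is called the principle of exchange of stabilities. It is classical in the self-adjoint limit \cite{PS}, and Weinberger \cite{We} introduced the method of positive operators to study it for the Couette flow. For rigid walls it appears in Yudovich's list of problems \cite{Yu2}. Herron and Ali \cite{HA} published a proof for steady co-rotating flows based on positive operators, while the recent paper \cite{B2} still treats the principle as a conjecture supported by numerics. We have neither used nor checked the argument of \cite{HA}, and we claim no priority for the statement that the first instability of a steady flow is stationary. Our result covers flows which depend periodically on time, and it includes simplicity, strict dominance and monotonicity of the leading mode. It rests on the positivity of the Green function of the {\it non-stationary} Stokes problem for the stream function with no-slip conditions.

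The scheme comes from the work of Kozlov, Nazarov and Zavorokhin \cite{KNZ} on blood flow in an elastic vessel. They expand a time-periodic flow in an infinite cylinder in a Fourier series and attach to each frequency an operator pencil on the cross-section. The flow is steady because the pencils with non-zero frequency have no eigenvalues corresponding to real wave numbers, and its form is read off from the remaining pencil. In their problem the eigenvalues are located by viscous dissipation alone. Here the basic flow supplies energy, and the main work is to locate the eigenvalues in spite of this.

\section{Problem statement}
\subsection{Preliminaries}

We choose units in which the width of the gap and the viscosity equal one. In cylindrical coordinates the fluid occupies
$$
{\mathcal C}=\{r\in I,\ z\in\mathbb R\},\qquad I=(r_1,r_2),\quad r_1>0,\quad r_2=r_1+1,
$$
and $\eta=r_1/r_2$. The basic flow is circular with angular velocity $R\,\Omega(r,t)$, where $R>0$ is the Reynolds number and $\Omega$ is smooth and $\Lambda$-periodic in $t$. We assume that
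\begin{equation}\label{sign}
\Omega>0\quad\mbox{and}\quad Z:=-r^{-1}\partial_r(r^2\Omega)>0\quad\mbox{in }I\times\mathbb R .
\end{equation}
Axisymmetric perturbations ${\bf v}=(v_r,v_\theta,v_z)$, $p$ obey the linearized equations
\begin{equation}\label{lin}
\begin{aligned}
&\partial_tv_r-(\Delta-r^{-2})v_r+\partial_rp=2R\Omega v_\theta,
&&\partial_tv_\theta-(\Delta-r^{-2})v_\theta=RZv_r,\\
&\partial_tv_z-\Delta v_z+\partial_zp=0,
&&r^{-1}\partial_r(rv_r)+\partial_zv_z=0
\end{aligned}
\end{equation}
with ${\bf v}=0$ on $\partial{\mathcal C}$.

The main example is the steady Couette flow
\begin{equation}\label{cou}
\Omega(r)=\frac{r^{-2}-b}{r_m^{-2}-b},\qquad r_m=r_1+\tfrac12,\quad 0<b\le r_2^{-2}.
\end{equation}
The condition on $b$ means that $\mu=\Omega(r_2)/\Omega(r_1)$ satisfies $0\le\mu<\eta^2$. Here $Z$ is constant, and $T=2ZR^2$ is the Taylor number. Condition (\ref{sign}) also holds when the outer cylinder rests and the speed of the inner one is modulated with a sufficiently small amplitude.

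\begin{Theorem}\label{T1}
Let {\rm(\ref{sign})} hold, let $a>0$, and consider solutions of {\rm(\ref{lin})} proportional to $e^{iaz}$.

{\rm(i)} For every $R>0$ there is an algebraically simple Floquet multiplier $\rho(a,R)>0$, and all other multipliers have smaller modulus.

{\rm(ii)} We have $\partial_R\rho>0$, and $\rho(a,R)=1$ for exactly one $R=R_0(a)$.

{\rm(iii)} If $\Omega$ does not depend on $t$, then $\sigma_0=\Lambda^{-1}\log\rho$ is an algebraically simple eigenvalue of the linearized operator, and all other eigenvalues satisfy $\Re\sigma<\sigma_0$.
\end{Theorem}

Thus a modulated flow loses stability synchronously, without a subharmonic or a new frequency. For the flow (\ref{cou}) the threshold is Yudovich's number $T_0(a)=2ZR_0(a)^2$. We put $T_c=\min_{a>0}T_0(a)$.

\begin{Theorem}\label{T2}
Let $\Omega$ be given by {\rm(\ref{cou})} and let $\eta\ge1/2$. Then $T_0(a)=T_c$ for exactly one $a=a_c>0$, and $T_0''(a_c)>0$.
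\end{Theorem}

These two theorems give a description of periodic flows in the whole annulus, with no periodicity in $z$ imposed.

\begin{Theorem}\label{T3}
Let $\Omega$ be given by {\rm(\ref{cou})}, let $T\le T_c$, and let $\Lambda>0$ be arbitrary. Let $({\bf v},p)$ be a real, smooth, axisymmetric, $\Lambda$-periodic solution of {\rm(\ref{lin})} with zero axial flux such that
\begin{equation}\label{growth}
\int_0^\Lambda\!\!\int_{\mathcal C}(1+|z|)^{-N}|{\bf v}|^2\,dx\,dt<\infty
\end{equation}
for some $N$. Then ${\bf v}$ does not depend on $t$, and ${\bf v}=0$ if $T<T_c$. If $T=T_c$, $\eta\ge1/2$ and ${\bf v}$ is bounded, then, up to a constant factor and a shift in $z$, it is the Taylor mode with wave number $a_c$.
\end{Theorem}

The flux condition removes the pulsating axial flows driven by a pressure $zp_*(t)$, which exist in every rigid cylinder, see \cite{KNZ}.

Theorem \ref{T1} is proved in Sect.\,\ref{S3}, where the main step is Proposition \ref{P1} on the Green function. Sect.\,\ref{S4} deals with the pencil of zero frequency. We reduce it to a scalar function which is strictly convex in $\log a$, and this gives Theorem \ref{T2}. Theorem \ref{T3} is derived in Sect.\,\ref{S5}. An estimate for analytic functions is placed in the Appendix.

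\section{Exchange of stabilities}\label{S3}

For a solution of (\ref{lin}) with zero flux put $\Psi=r^{-1/2}\int_{r_1}^rv_z\,r'dr'$ and $v=r^{1/2}v_\theta$. Then $v_r=-r^{-1/2}\partial_z\Psi$, and elimination of the pressure gives
\begin{equation}\label{stream}
(\partial_t+{\bf A}){\bf A}\Psi=2R\Omega\,\partial_zv,\quad
(\partial_t+{\bf A})v=-RZ\,\partial_z\Psi,\quad
{\bf A}=-\partial_r^2-\partial_z^2+\frac3{4r^2},
\end{equation}
with $\Psi=\partial_r\Psi=v=0$ on the walls. For one axial harmonic this is a particular case of the problem
\begin{equation}\label{sys}
\begin{aligned}
&(\partial_t+A)Au=Rf_1v,\qquad(\partial_t+\kappa A)v=Rf_2u\quad\mbox{in }I,\\
&u=\partial_ru=v=0\quad\mbox{on }\partial I,
\end{aligned}
\end{equation}
where $A=-d^2/dr^2+Q(r)$ and $\kappa>0$. In this section $Q$ is any smooth, positive, non-increasing function on $\overline I$. The functions $f_1,f_2$ are smooth on $\overline I\times\mathbb R$, $\Lambda$-periodic in $t$ and positive in $I\times\mathbb R$. The phase space is ${\mathcal H}=H^1_0(I)\times L^2(I)$.

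\begin{Theorem}\label{T4}
Assertions {\rm(i)--(iii)} of Theorem {\rm\ref{T1}} hold for problem {\rm(\ref{sys})}, the last one when $f_1,f_2$ do not depend on $t$.
\end{Theorem}

The proof will be completed in Sect.\,\ref{S34}.

\begin{Remark}
Convection between rigid, perfectly conducting walls leads to {\rm(\ref{sys})} with $Q=a^2$ in a plane layer and $Q=l(l+1)r^{-2}$ in a spherical shell, see {\rm\cite{Ch}}. The theorem allows any positive profiles of gravity and of the adverse temperature gradient.
\end{Remark}

\subsection{Proof of Theorem \ref{T1}}

A solution proportional to $e^{iaz}$ has zero flux. With $u=-ia\Psi$, system (\ref{stream}) becomes (\ref{sys}), where $Q=a^2+3/(4r^2)$, $\kappa=1$, $f_1=2a^2\Omega$ and $f_2=Z$. Hence Theorem \ref{T4} applies.\qed

\subsection{Stokes problem for the stream function}

We write $(f,g)=\int fg$, without complex conjugation, and $\|\cdot\|$ for the norm in $L^2$. The operators $A^{-1}$ and $e^{-tA}$ refer to the Dirichlet condition. On an interval $J\subset I$ let $\nu_1<\nu_2<\dots$ be the Dirichlet eigenvalues of $A$, and let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Stokes problem
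$$
A^2\phi=\lambda A\phi,\qquad \phi\in H^2_0(J).
$$
For $J=I$ we choose real eigenfunctions $\phi_j$ forming an orthonormal basis of $H^1_0(I)$ with the norm $(Au,\bar u)^{1/2}$. The self-adjoint operator $S$ in this space with $S\phi_j=\lambda_j\phi_j$ has the domain $H^3\cap H^2_0$. The operator $e^{-tS}A^{-1}$ has the kernel
$$
k(t;x,y)=\sum_je^{-\lambda_jt}\phi_j(x)\phi_j(y).
$$

\begin{Proposition}\label{P1}
We have $k(t;x,y)\ge0$ for all $t>0$ and $x,y\in I$.
\end{Proposition}

Let $h$ solve $Ah=0$, $h(r_2)=1$, $h'(r_2)=0$. Then $h>0$ on $\overline I$ and $Au=-h^{-1}(h^2(u/h)')'$. By Rolle's theorem, if $u$ has $n$ zeros on a closed interval, counted with multiplicity, then $Au$ has at least $n-2$ zeros there. We also put $d(r)=(r-r_1)(r_2-r)$.

\begin{Lemma}\label{L1}
On every interval $J\subset I$ we have $\nu_j\le\lambda_j<\nu_{j+1}$. For $J=I$ and a suitable choice of sign, $\phi_1/d^2$ is positive on $\overline I$.
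\end{Lemma}

\begin{proof}
The quotient $\|Au\|^2/(Au,\bar u)$ has the min-max values $\nu_j$ on $H^2\cap H^1_0$ and $\lambda_j$ on $H^2_0$. Hence $\nu_j\le\lambda_j$.

The function $Qh^2-h'^2=h^2(\log h)''$ is positive at $r_2$ and has the derivative $Q'h^2\le0$. Therefore $(\log h)''>0$. Put $L=d/dr-h'/h$ and $L^*=-d/dr-h'/h$. Then $L^*L=A$, and the Darboux transform $\tilde A=LL^*=A-2(\log h)''$ has Dirichlet eigenvalues $\tilde\nu_j<\nu_j$. The map $u\mapsto w=Lu$ takes $H^2_0(J)$ isomorphically onto $\{w\in H^1_0(J):\int w/h=0\}$ and turns the above quotient into $(\tilde Aw,\bar w)/\|w\|^2$. This subspace has codimension one, so $\lambda_j\le\tilde\nu_{j+1}<\nu_{j+1}$.

Finally, $w=A\phi_1\ne0$ solves $Aw=\lambda_1w$. Since $\lambda_1<\nu_2$, Sturm's theorem allows $w$ at most two zeros on $\overline I$, and they are simple. So $\phi_1$ has at most four zeros, and the boundary conditions account for all of them.
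\end{proof}

\subsection{Green function and variation of the interval}

A function of $\sigma>0$ is {\it completely monotone} if it is the Laplace transform of a non-negative measure on $[0,\infty)$. This class is closed under sums, products, integration against non-negative measures and finite pointwise limits, see \cite[Ch.\,1]{SSV}.

For $J=(\alpha,\beta)\subset I$ and $\sigma\ge0$ let $U_\sigma(\cdot\,;\alpha,\beta)$ and $V_\sigma(\cdot\,;\alpha,\beta)$ be the solutions of $(A+\sigma)Au=0$ which vanish at both ends and satisfy
$$
U_\sigma'(\alpha)=0,\quad U_\sigma'(\beta)=-1,\qquad V_\sigma'(\alpha)=1,\quad V_\sigma'(\beta)=0.
$$
They exist and are unique because the problem is coercive on $H^2_0(J)$. Green's formula gives $U_\sigma''(\alpha)=V_\sigma''(\beta)$. We denote this number by $c_\sigma(\alpha,\beta)$.

\begin{Lemma}\label{L2}
The function $\sigma\mapsto c_\sigma(\alpha,\beta)$ is completely monotone.
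\end{Lemma}

\begin{proof}
Let $y_1,y_2$ solve $(A+\sigma)y=0$ with the Cauchy data $(1,0)$ and $(0,1)$ at $\alpha$. Let $h_1,h_2$ solve $Ah_i=0$ with the boundary values $(1,0)$ and $(0,1)$ at $(\alpha,\beta)$. The function $w=AU_\sigma$ has the form $-c_\sigma y_1+Cy_2$, and integration by parts gives $(w,h_1)=0$, $(w,h_2)=1$. Hence
$$
c_\sigma=\frac{(y_2,h_1)}{F(\sigma)},\qquad F(\sigma)=(y_1,h_1)(y_2,h_2)-(y_2,h_1)(y_1,h_2).
$$
Another integration by parts gives $\sigma(y_2,h_1)=E(\sigma)-1$, where $E(\sigma)$ is $y_2(\beta)$ divided by its value for $\sigma=0$.

Both $E$ and $F$ are entire functions of order at most $1/2$. The zeros of $E$ are the points $-\nu_j$, and they are simple. The function $F$ vanishes exactly when some solution $w\ne0$ of $(A+\sigma)w=0$ is orthogonal to $h_1$ and $h_2$. This means that $A^{-1}w\in H^2_0(J)$, that is, $\sigma=-\lambda_j$. Moreover, $F(0)$ is a positive multiple of the Gram determinant of $h_1,h_2$. The $\lambda_j$ are distinct by Lemma \ref{L1}, so Hadamard's factorization theorem yields
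$$
E=\prod_{j\ge1}(1+\sigma/\nu_j),\qquad F=F(0)\prod_{j\ge1}(1+\sigma/\lambda_j)^{m_j},\quad m_j\ge1.
$$
Put $E_1=E/(1+\sigma/\nu_1)$. Then
$$
F(0)\,c_\sigma=\frac{E-1}{\sigma E_1}\ \prod_{j\ge1}\frac{1+\sigma/\nu_{j+1}}{(1+\sigma/\lambda_j)^{m_j}},\qquad
\frac{E-1}{\sigma E_1}=\sum_{n\ge1}\frac1{\nu_n}\prod_{j=2}^n\frac1{1+\sigma/\nu_j},
$$
where the second identity is a telescoping sum. This sum is completely monotone. So is every factor of the infinite product, because $\lambda_j<\nu_{j+1}$ and
$$
\frac{1+\sigma/\nu}{1+\sigma/\lambda}=\frac\lambda\nu+\frac{1-\lambda/\nu}{1+\sigma/\lambda}.\qedhere
$$
\end{proof}

We now pass from the ends of the interval to its interior by moving the ends. Hadamard's variational formula has been used to prove positivity of stationary biharmonic Green functions, see \cite{HJS}. Here it transports complete monotonicity.

\begin{Lemma}\label{L3}
For $\alpha<x<\beta$ the function $\sigma\mapsto U_\sigma(x;\alpha,\beta)$ is completely monotone.
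\end{Lemma}

\begin{proof}
Fix $x$ and regard $U_\sigma,V_\sigma,c_\sigma$ as functions of $p=x-\alpha$ and $q=\beta-x$. The derivatives of $U_\sigma,V_\sigma$ with respect to the end points solve the same differential equation. Differentiating the boundary conditions, we find
\begin{equation}\label{had}
\partial_pU_\sigma=c_\sigma V_\sigma,\qquad\partial_qV_\sigma=c_\sigma U_\sigma,\qquad U_\sigma|_{p=0}=V_\sigma|_{q=0}=0.
\end{equation}
Thus $U_\sigma={\mathcal T}_\sigma U_\sigma$, where
$$
({\mathcal T}_\sigma f)(p,q)=\int_0^pc_\sigma(p',q)\int_0^qc_\sigma(p',q')f(p',q')\,dq'dp'.
$$
Let $\ell=p+q$. After rescaling $J$ to unit length, the equation is an $O(\ell^2)$ perturbation of $u''''=0$, and it depends smoothly on $\alpha$ and on $\ell\ge0$. Therefore
$$
U_\sigma=p^2q\,\ell^{-2}\,\Theta_\sigma(\alpha,\ell,p/\ell),
$$
where $\Theta_\sigma$ is continuous on the compact set of its arguments and equals $1+O(\ell^2)$ for fixed $\sigma$. A non-zero solution of $A^2u=0$ has at most three zeros, and three zeros of $U_0$ are prescribed. Hence $\Theta_0>0$. The same argument applies to $V_0$, so uniformly in $p,q$
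\begin{equation}\label{two}
U_0\asymp p^2q\,\ell^{-2},\qquad V_0\asymp pq^2\ell^{-2},\qquad|U_\sigma-U_0|\le C_\sigma\,\ell\,U_0 .
\end{equation}
In particular, $V_0(p,q')\ge C^{-1}(q'/q)^2V_0(p,q)$ for $q'<q$. By (\ref{had}) there is a constant $\vartheta<1$ such that
$$
\int_0^qq'c_0U_0\,dq'=qV_0-\int_0^qV_0\,dq'\le\vartheta qV_0,\qquad\mbox{and likewise}\quad\int_0^pp'c_0V_0\,dp'\le\vartheta pU_0.
$$
It follows that ${\mathcal T}_0(\ell U_0)\le\int_0^p(p'+\vartheta q)c_0V_0\,dp'\le\vartheta\ell U_0$. Lemma \ref{L2} gives $0\le c_\sigma\le c_0$, and by (\ref{two})
$$
|U_\sigma-{\mathcal T}_\sigma^nU_0|=|{\mathcal T}_\sigma^n(U_\sigma-U_0)|\le C_\sigma\vartheta^n\ell\,U_0\to0 .
$$
Each function ${\mathcal T}_\sigma^nU_0$ is completely monotone in $\sigma$ by Lemma \ref{L2}, and hence so is the limit.
\end{proof}

\subsection{Proof of Proposition \ref{P1} and Theorem \ref{T4}}\label{S34}

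\begin{proof}[Proof of Proposition \ref{P1}]
Let $K_\sigma(x,y;\beta)$ be the Green function of $(A+\sigma)A$ on $H^2_0(r_1,\beta)$. Green's formula shows that $\partial_x^2K_\sigma$ equals $U_\sigma(y;r_1,\beta)$ at $x=\beta$. Differentiation of the boundary conditions then gives $\partial_\beta K_\sigma=U_\sigma(x;r_1,\beta)U_\sigma(y;r_1,\beta)$. Since $K_\sigma=0$ for $\beta=\max(x,y)$,
$$
\int_0^\infty e^{-\sigma t}k(t;x,y)\,dt=K_\sigma(x,y;r_2)=\int_{\max(x,y)}^{r_2}U_\sigma(x;r_1,\beta)\,U_\sigma(y;r_1,\beta)\,d\beta .
$$
The right-hand side is completely monotone by Lemma \ref{L3}. Uniqueness of the Laplace transform gives $k\ge0$.
\end{proof}

We use the Krein--Rutman theorem \cite{KR} in the following form. Suppose that a compact operator maps every non-zero element of a closed convex pointed cone into the interior of this cone. Then its spectral radius is a positive, algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. The eigenvector lies in the interior, and the adjoint eigenvector is positive on all non-zero elements of the cone.

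\begin{proof}[Proof of Theorem \ref{T4}]
For ${\bf u}=(u,v)$, problem (\ref{sys}) reads ${\bf u}'+{\mathcal A}{\bf u}=R{\mathcal B}(t){\bf u}$. Here ${\mathcal A}={\rm diag}(S,\kappa A)$, and ${\mathcal B}(t){\bf u}=(A^{-1}(f_1v),f_2u)$ is bounded in ${\mathcal H}$ and smooth in $t$. By parabolic smoothing, the monodromy operator $M(R)$ maps ${\mathcal H}$ boundedly into the domain ${\mathcal X}$ of ${\mathcal A}$. So it is compact in both spaces and has the same non-zero spectrum in them. Introduce the cone
$$
{\mathcal K}=\{(u,v)\in{\mathcal H}:\ e^{-\tau S}u\ge0\mbox{ for all }\tau\ge0,\ \ v\ge0\}.
$$
It is preserved by $e^{-t{\mathcal A}}$ and, owing to Proposition \ref{P1}, by ${\mathcal B}(t)$. Iterating Duhamel's formula, we see that the evolution preserves ${\mathcal K}$ and that $M(R)=\sum_{n\ge0}R^nM_n$ with $M_n{\mathcal K}\subset{\mathcal K}$. For ${\bf u}\in{\mathcal X}$ we have $|e^{-\tau S}u|\le Ce^{-\lambda_1\tau}d^2\|{\bf u}\|_{\mathcal X}$ and $|v|\le Cd\,\|{\bf u}\|_{\mathcal X}$. Hence ${\bf u}\in{\mathcal X}$ is an interior point of ${\mathcal K}\cap{\mathcal X}$ if, for some $\varepsilon>0$,
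\begin{equation}\label{int}
e^{-\tau S}u\ge\varepsilon e^{-\lambda_1\tau}d^2\quad(\tau\ge0),\qquad v\ge\varepsilon d .
\end{equation}

Let ${\bf u}(0)\in{\mathcal K}\setminus\{0\}$. We claim that ${\bf u}(t)-e^{-t{\mathcal A}}{\bf u}(0)$ satisfies (\ref{int}) for each $t>0$. The source $Rf_2u$ in the equation for $v$ is non-negative, and it is non-zero for small times if $v(0)=0$. So $v>0$ in $I\times(0,\infty)$ by the strong maximum principle. Choose $f\in C_0^\infty(I)$, $f\ge0$, $f\neq0$, such that $Rf_1v\ge f$ for times in $[t/3,2t/3]$. The operator $e^{-\tau S}$ applied to the first component of the Duhamel term is then bounded below by
$$
d(x)^2\int_{\tau+t/3}^{\tau+2t/3}N(t',x)\,dt',\qquad N(t',x)=d(x)^{-2}\int_Ik(t';x,y)f(y)\,dy .
$$
The function $N$ is continuous and non-negative on $(0,\infty)\times\overline I$, and it is analytic in $t'$. As $t'\to\infty$, the product $e^{\lambda_1t'}N$ tends uniformly to $(f,\phi_1)\phi_1/d^2$, which is positive on $\overline I$ by Lemma \ref{L1}. Thus for each $x\in\overline I$ the zeros of $N(\cdot,x)$ are isolated. The integral of $N$ above, multiplied by $e^{\lambda_1\tau}$, is therefore continuous and positive for $(\tau,x)\in[0,\infty]\times\overline I$. This gives the first inequality in (\ref{int}). In particular $u>0$ in $I\times(0,\infty)$, and Hopf's lemma gives the second one. The claim is proved, and (i) follows from the Krein--Rutman theorem.

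The simple eigenvalue $\rho$ is analytic in $R$. Let ${\bf u}$ and ${\bf u}^*$ be the positive eigenvector and adjoint eigenvector with ${\bf u}^*({\bf u})=1$. The formula ${\bf u}^*=\rho^{-1}{\bf u}^*\circ M$ extends ${\bf u}^*$ to ${\mathcal H}$, and the extension is positive on ${\mathcal K}\setminus\{0\}$. By the claim, not all $M_n{\bf u}$ with $n\ge1$ vanish. Hence
$$
\partial_R\rho=\sum_{n\ge1}nR^{n-1}{\bf u}^*(M_n{\bf u})>0 .
$$
For small $R$ we have $\rho<1$, because $\|M_0\|<1$. Now let ${\bf u}$ be the eigenvector for $R=1$. By the claim, $(M(1)-M_0){\bf u}-\varepsilon{\bf u}\in{\mathcal K}$ for some $\varepsilon>0$. Then $M(R){\bf u}-\varepsilon R{\bf u}\in{\mathcal K}$ for $R\ge1$, and applying the adjoint eigenvector of $M(R)$ we get $\rho\ge\varepsilon R$. This proves (ii).

In the steady case $M=e^{\Lambda{\mathcal L}}$ with ${\mathcal L}=R{\mathcal B}-{\mathcal A}$. The real operator ${\mathcal L}$ preserves the line spanned by the positive eigenvector of $M$, so it acts there as multiplication by $\sigma_0$. Every root vector of ${\mathcal L}$ for an eigenvalue $\sigma$ is a root vector of $M$ for $e^{\Lambda\sigma}$. Thus (iii) follows from (i).
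\end{proof}

\section{The critical wave number}\label{S4}

Put $x=r-r_1\in(0,1)$, $y=2x-1$ and $s=a^2$. After a rescaling of $v$, steady solutions of (\ref{sys}) for the flow (\ref{cou}) satisfy
\begin{equation}\label{st}
A^2u=Ts\,gv,\qquad Av=u,\qquad u=u'=v=0\ \mbox{ at }x=0,1,
\end{equation}
where $A=A_0+s$, $A_0=-d^2/dx^2+q$, $q=3/(4r^2)$ and $g=\Omega$. We denote by $f_+$ and $f_-$ the parts of a function $f$ which are even and odd in $y$. Only the following properties of the coefficients will be used:
\begin{equation}\label{hq}
q=q_0+\tilde q,\qquad q_0={\rm const}\le\tfrac{15}{32},\qquad|\tilde q|\le\min\big(q_0,\tfrac9{32}\big),
\end{equation}
\begin{equation}\label{hg}
g\ge0,\qquad1\le g_+\le1+y^2,\qquad g_-^2\le\tfrac73y^2+\tfrac75y^4 .
\end{equation}
They imply $0\le q\le3/4$, $|g_\pm|\le2$ and $g\le4$. A pair $(s,T)$ with $s>0$, $T\ge0$ is called {\it neutral} if (\ref{st}) has a non-zero solution.

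\begin{Theorem}\label{T5}
Let {\rm(\ref{hq})} and {\rm(\ref{hg})} hold. There is a neutral pair $(s_c,T_c)$ with $0<T_c<2200$ such that $T>T_c$ for all other neutral pairs. Those with $s$ close to $s_c$ satisfy $T-T_c\ge C^{-1}(s-s_c)^2$. For each $T\le2200$ there are at most two neutral values of $s$.
\end{Theorem}

The proof is given in Sect.\,\ref{S44}. The theorem also covers the narrow gap limit $q=0$, $g=1-y(1-\mu)/(1+\mu)$, $0\le\mu\le1$. For $\mu=1$ this is the B\'enard problem with rigid plates.

\subsection{Proof of Theorem \ref{T2}}

Since $r_1\ge1$, condition (\ref{hq}) holds with $q_0=(q(0)+q(1))/2$. Write $r=r_m(1+\delta y)$, where $\delta=1/(2r_m)\le1/3$. Then
$$
g-1=\frac{(1+\delta y)^{-2}-1}{1-br_m^2},\qquad1-br_m^2\ge\frac{\delta(2+\delta)}{(1+\delta)^2}\ge\frac{21}{16}\,\delta .
$$
The odd and even parts of the numerator are $-2\delta y(1-\delta^2y^2)^{-2}$ and $\delta^2y^2(3-\delta^2y^2)(1-\delta^2y^2)^{-2}$. Hence
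$$
|g_-|\le\tfrac{32}{21}|y|(1-y^2/9)^{-2},\qquad0\le g_+-1\le\tfrac{16}{21}y^2(1-y^2/9)^{-2}\le\tfrac{27}{28}y^2 .
$$
By convexity $(1-y^2/9)^{-4}\le1+0.602y^2$, and (\ref{hg}) follows. Now $T_0(a)$ is the least $T$ for which $(a^2,T)$ is neutral, and it is analytic in $a$ by \cite{Yu1}. So Theorem \ref{T5} gives both assertions.\qed

\subsection{Operator pencil, weak formulation}

We let $s$ vary in the sector
$$
\Sigma=\{s=te^{i\theta}:\ t>0,\ |\theta|\le\pi/3\}
$$
and assume that $0\le T\le2200$. In the rest of this section $t$ stands for $|s|$. With $G=A^{-1}$, problem (\ref{st}) means that $u\in H^2_0(0,1)$ and
$$
B(u,\hat u):=(Au,A\hat u)-Ts\,(gGu,\hat u)=0\qquad\mbox{for all }\hat u\in H^2_0(0,1).
$$

Let $e_j=\sqrt2\sin j\pi x$, $e=e_1$ and $f_j=(f,e_j)$. Put $n_j=j^2\pi^2+q_0+s$ and define $G_0$ by $G_0e_j=e_j/n_j$. In $\Sigma$ the numbers $|n_j|$ increase with $j$, and
\begin{equation}\label{G}
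|n_j|\ge j\pi\sqrt{3t},\qquad G=G_0-G\tilde qG_0,\qquad\|G\tilde q\|\le\epsilon:=\frac{0.282}{|\pi^2+s|}\le0.0286 .
\end{equation}

We also need the normalized eigenfunctions $\varphi_j\in H^2_0$ of the clamped beam, $\varphi_j''''=k_j^4\varphi_j$, where $\cos k_j\cosh k_j=1$, see \cite[Appendix V]{Ch}. They are alternately even and odd in $y$, and
$$
k_1=4.730040\ldots,\qquad k_1^4=500.563\ldots,\qquad k_2^2>61.67,\qquad k_3^2>120.9 .
$$
The first of them is the positive function
$$
\varphi=\frac{\cosh(k_1y/2)}{\cosh(k_1/2)}-\frac{\cos(k_1y/2)}{\cos(k_1/2)} .
$$
With $\tau_1=\tanh(k_1/2)=0.982502\ldots$, elementary integration gives
\begin{align*}
&\beta:=\|\varphi'\|^2=k_1\tau_1(k_1\tau_1-2)=12.3026\ldots,&&(\varphi,1)=4\tau_1/k_1=0.83086\ldots,\\
&c:=(\varphi,e)=\frac{4\sqrt2\,\pi k_1^2}{k_1^4-\pi^4}=0.98624\ldots,&&m:=\sqrt{1-c^2}<0.1654,\\
&\|y\varphi\|^2=\tfrac13-10\beta k_1^{-4}=0.0875\ldots,&&\|y^2\varphi\|^2<0.02,\\
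&\|ye\|^2=\tfrac13-2\pi^{-2}<0.1307,&&\|y^2e\|^2=\tfrac15-4\pi^{-2}+24\pi^{-4}<0.0411 .
\end{align*}
Together with (\ref{hg}) this yields
\begin{equation}\label{mom}
\begin{gathered}
\|g_-e\|\le0.603,\quad\|g_-\varphi\|\le0.483,\quad\|g\varphi\|\le1.2,\quad c\le(g\varphi,e)\le1.094,\\
{\rm dist}(g_+e,\mathbb C\varphi)\le m+\|y^2e\|\le0.369,\qquad{\rm dist}(g_+\varphi,\mathbb Ce)\le m+\|y^2\varphi\|\le0.307 .
\end{gathered}
\end{equation}

Let $W=\{w\in H^2_0:(w,\varphi)=0\}$, so that $\|w\|\le\|w''\|/61.67$ on $W$. Expansion in the $\varphi_j$ shows that
\begin{equation}\label{dual}
\|f\|_*:=\sup_{w\in W}\frac{|(f,w)|}{\|w''\|}\le\Big(\frac{\|f_-\|^2}{61.67^2}+\frac{{\rm dist}(f_+,\mathbb C\varphi)^2}{120.9^2}\Big)^{1/2}.
\end{equation}

\subsection{Operator pencil in the sector $\Sigma$}

\begin{Lemma}\label{L4}
For $s\in\Sigma$ and $w\in W$ we have $\Re\big(e^{-i\theta/2}B(w,\bar w)\big)\ge c_*\|w''\|^2$ with $c_*=0.647$. For real $s$ one can take $c_*=0.8$.
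\end{Lemma}

\begin{proof}
Put $X=\|w''\|$ and $Y=\sqrt t\,\|w'\|$. We have $\|A_0w\|\ge(1-0.75/61.67)X$ and $\cos(3\theta/2)\ge0$. Therefore
\begin{equation}\label{co}
\Re\big(e^{-i\theta/2}(Aw,A\bar w)\big)\ge\cos(\theta/2)\,(0.9758X^2+2Y^2).
\end{equation}
Let $\|f\|_g=\|g^{1/2}f\|$. The diagonal of the Green function of the beam is $\sum k_j^{-4}\varphi_j^2=x^3(1-x)^3/3$. Since each $\varphi_j^2$ is even,
$$
\sum_{j\ge2}\frac{\|\varphi_j\|_g^2}{k_j^4}\le\int_0^1(1+y^2)\Big(\frac{x^3(1-x)^3}3-\frac{\varphi^2}{k_1^4}\Big)dx=\frac1{378}-\frac{1+\|y\varphi\|^2}{k_1^4}<0.0218^2 .
$$
Hence $\|w\|_g\le0.0218X$.

Next, $(w,\varphi)=0$ gives $c|w_1|=|(w,\varphi-ce)|\le m\|w'\|/(3\pi)$, and so
$$
\sum_{j\ge1}\frac{|w_j|}{j\pi}\le\Big(\frac m{3\pi^2c}+\Big(\frac1{90}-\frac1{\pi^4}\Big)^{1/2}\Big)\|w'\|\le0.03474\|w'\| .
$$
Using $\|e_j\|_g^2\le4/3$, $\|f\|_g\le2\|f\|$ and (\ref{G}), we obtain
$$
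t\|Gw\|_g\le t\Big(\frac2{\sqrt3}+2\epsilon\Big)\sum_j\frac{|w_j|}{|n_j|}\le0.02432\,Y .
$$
Thus $|Ts(gGw,\bar w)|\le1.17XY$. We subtract this from (\ref{co}) and minimize over $Y$. The resulting coefficient of $X^2$ is
$$
0.9758\cos(\theta/2)-\frac{1.17^2}{8\cos(\theta/2)} .
$$
It exceeds $0.647$ for $|\theta|\le\pi/3$ and $0.8$ for $\theta=0$.
\end{proof}

By the Lax--Milgram lemma there is a unique $w=w(s,T)\in W$ such that $B(\varphi+w,\hat w)=0$ for all $\hat w\in W$. We define
$$
\Phi(s,T)=\frac{n_1}s\,B(\varphi+w,\varphi).
$$
This function is analytic in a neighbourhood of $\Sigma\times[0,2200]$ and real for $s>0$. By Lemma \ref{L4}, a pair $(s,T)$ with $T\le2200$ is neutral if and only if $\Phi(s,T)=0$.

\begin{Lemma}\label{L5}
We have $\Phi=P(s)-T\gamma+{\mathcal E}(s,T)$, where $P(s)=n_1(A\varphi,A\varphi)/s$, $\gamma=c\,(ge,\varphi)\ge c^2$, and
\begin{equation}\label{err}
|{\mathcal E}(s,T)|\le28t^{-1}+275+31t+0.2t^2\quad\mbox{in }\Sigma,\qquad|{\mathcal E}(10,T)|\le330 .
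\end{equation}
\end{Lemma}

\begin{proof}
Put $\varrho=|n_1/n_3|$ and
$$
\psi=n_1G\varphi=ce+\chi_1+\chi_2,\qquad\chi_1=n_1G_0(\varphi-ce),\qquad\chi_2=-n_1G\tilde qG_0\varphi .
$$
The function $\chi_1$ is even and orthogonal to $e$, and $\|\chi_1\|\le m\varrho$, $\|\chi_2\|\le\epsilon$. The definition of $\Phi$ gives
$$
{\mathcal E}=-T\,(g(\chi_1+\chi_2),\varphi)+\frac{n_1}s\,B(w,\varphi).
$$
By (\ref{mom}), the modulus of the first term is at most $2200(0.051\varrho+1.2\epsilon)$.

Let $\hat w\in W$. Then $\hat w''$ is orthogonal to $1$ and to $\varphi''$, and these two functions are orthogonal to each other. Hence
$$
|(\varphi,\hat w'')|\le\big(1-(\varphi,1)^2-\beta^2k_1^{-4}\big)^{1/2}\|\hat w''\|\le0.0855\|\hat w''\| .
$$
Since $(\varphi,\hat w)=(\varphi'',\hat w'')=0$, we have
$$
(A\varphi,A\hat w)=2(s+q_0)\big((\tilde q\varphi,\hat w)-(\varphi,\hat w'')\big)-(\tilde q\varphi,\hat w'')-(\tilde q\varphi'',\hat w)+(\tilde q^2\varphi,\hat w).
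$$
Consequently $|(A\varphi,A\hat w)|\le L_0\|\hat w''\|$, where $L_0=0.48+0.181t$. Furthermore,
$$
B(\varphi,\hat w)=(A\varphi,A\hat w)-\frac{Ts}{n_1}(g\psi,\hat w),\qquad B(\hat w,\varphi)=(A\varphi,A\hat w)-Ts\,(G(g\varphi),\hat w).
$$
We estimate $\|w''\|$ from $B(w,\bar w)=-B(\varphi,\bar w)$ by Lemma \ref{L4} and arrive at
\begin{equation}\label{E}
|{\mathcal E}|\le2200(0.051\varrho+1.2\epsilon)+L_1L_2/c_*,
\end{equation}
$$
L_1=|n_1|L_0/t+2200\|g\psi\|_*,\qquad L_2=L_0+2200\,t\,\|G(g\varphi)\|_* .
$$
Applying (\ref{dual}) and (\ref{mom}) to the three terms of $\psi$, we get
$$
\|g\psi\|_*\le0.0102+0.0061\varrho+0.065\epsilon .
$$
For the other norm we split $g\varphi$ into its odd part, its projection on $e$ and the remaining even part. Then (\ref{G})--(\ref{dual}) and ${\rm dist}(e,\mathbb C\varphi)=m$ give
$$
\|G(g\varphi)\|_*\le\Big[\Big(\frac{0.483}{61.67|n_2|}\Big)^2+\frac1{120.9^2}\Big(\frac{0.181}{|n_1|}+\frac{0.307}{|n_3|}\Big)^2\Big]^{1/2}+\frac{1.2\,\epsilon}{61.67|n_1|} .
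$$

At $s=10$ we have $19.86\le n_1\le20.34$, $n_2\ge49.47$, $n_3\ge98.82$, $\varrho\le0.205$ and $\epsilon\le0.0142$. Hence $L_1\le31.9$ and $L_2\le6.73$, and (\ref{E}) with $c_*=0.8$ gives $|{\mathcal E}|\le61+269=330$.

In the whole sector we use (\ref{G}) together with $|n_1|\le10.34+t$ and
$$
\varrho\le\frac{\pi^2+q_0}{9\pi^2+q_0}+\frac t{|n_3|}\le0.116+0.0613\sqrt t .
$$
This yields
$$
L_1\le5t^{-1}+30.5+0.83\sqrt t+0.181t,\qquad L_2\le0.48+2.08\sqrt t+0.181t,
$$
and (\ref{E}) with $c_*=0.647$ becomes
$$
|{\mathcal E}|\le3.8t^{-1}+113+11.4t+0.051t^2+\sqrt t\,(16.1t^{-1}+106+0.82t).
$$
The first bound in (\ref{err}) follows from $\sqrt t\le(t+9)/6$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}\label{S44}

We have
$$
P(s)=s^{-1}(\pi^2+q_0+s)\big(\|A_0\varphi\|^2+2s(A_0\varphi,\varphi)+s^2\big).
$$
Here $(A_0\varphi,\varphi)\ge\beta$ and, by (\ref{hq}),
$$
\|A_0\varphi\|^2\ge k_1^4+2q_0\beta-2k_1^2\sup|\tilde q|\ge k_1^4-\tfrac9{16}(k_1^2-\beta)>494.8 .
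$$
Thus, for $s>0$,
$$
(s\partial_s)^2P\ge4880s^{-1}+34.4s+4s^2 .
$$
On the other hand, (\ref{err}) and Lemma \ref{LA} give
$$
|(s\partial_s)^2{\mathcal E}|\le58s^{-1}+395+64.2s+1.1s^2 .
$$
Using $s^{-1}\ge(20-s)/100$, we obtain
\begin{equation}\label{cvx}
(s\partial_s)^2\Phi\ge4822s^{-1}-395-29.8s+2.9s^2\ge569-78.1s+2.9s^2>40 .
\end{equation}
So $\Phi(\cdot,T)$ is strictly convex in $\log s$ and has at most two positive zeros.

By (\ref{err}), $\Phi\to+\infty$ as $s\to0$ and as $s\to\infty$, uniformly in $T\in[0,2200]$. Hence the zero set of $\Phi$ in $(0,\infty)\times[0,2200]$ is compact. For $T=0$ we have $\Phi=n_1\|A(\varphi+w)\|^2/s>0$. Further,
$$
P(10)\le2.034\Big((k_1^4+2\cdot10.47\beta+10.47^2)^{1/2}+0.282\Big)^2<1800,
$$
and therefore $\Phi(10,2200)<1800-2139+330<0$. So the zero set is not empty, and it contains a point $(s_c,T_c)$ with the least $T$, where $0<T_c<2200$. By continuity in $T$, we have $\Phi(s,T_c)\ge0$ for all $s>0$. Thus $s_c$ is a minimum point of $\Phi(\cdot,T_c)$, and (\ref{cvx}) gives
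$$
\Phi(s,T_c)\ge20\log^2(s/s_c).
$$
In particular, $s_c$ is the only zero for $T=T_c$. Finally, let $(s,T)$ be neutral with $s$ close to $s_c$ and $T\le2200$. Then $\Phi(s,T_c)=\Phi(s,T_c)-\Phi(s,T)\le C(T-T_c)$, which is the required quadratic bound. For $T>2200$ this bound is obvious.\qed

\section{Periodic flows in the infinite annulus}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Following \cite{KNZ}, we expand the solution $(\Psi,v)$ of (\ref{stream}) in a Fourier series in time. By (\ref{growth}), the coefficient $(\Psi_k,v_k)$ with frequency $\omega=2\pi k/\Lambda$ is a tempered function of $z$ with values in $L^2(I)^2$. The corresponding pencil is
$$
{\mathcal S}_\omega(a)\binom\Psi v=\binom{(i\omega+A)A\Psi-2iaR\Omega v}{(i\omega+A)v+iaRZ\Psi},\qquad A=A_0+a^2 .
$$
It acts from $(H^4\cap H^2_0)\times(H^2\cap H^1_0)$ to $L^2(I)^2$ and is Fredholm of index zero. For $a=0$ the equations decouple, and the real parts of the energy identities show that the kernel is trivial. For real $a\ne0$ the kernel is non-trivial exactly when $i\omega$ is an eigenvalue of the linearized operator with wave number $|a|$. Since $T\le T_c\le T_0(|a|)$, Theorem \ref{T1} shows that this happens only if
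\begin{equation}\label{only}
\omega=0\qquad\mbox{and}\qquad T=T_c=T_0(|a|),
\end{equation}
and then the kernel is one-dimensional.

Let $\hat F(a)$ be a smooth $L^2(I)^2$-valued function with compact support in the open set of real $a$ where ${\mathcal S}_\omega(a)$ is invertible. The formally adjoint pencil has the same boundary conditions and is invertible on the same set. We apply its inverse to $\hat F$ and take the inverse Fourier transform. This gives a solution of the adjoint problem with right-hand side $F$, which decays faster than any power of $z$ together with its $z$-derivatives. We multiply it by cut-off functions in $z$, use the products as test functions, and move all derivatives onto them. In the limit we find that $(\Psi_k,v_k)$ is orthogonal to $F$.

Hence the Fourier transform of $(\Psi_k,v_k)$ is supported at the points $a$ satisfying (\ref{only}). So the coefficients with $k\ne0$ vanish, and all coefficients vanish if $T<T_c$. If $T=T_c$ and $\eta\ge1/2$, the support for $k=0$ lies in $\{\pm a_c\}$ by Theorem \ref{T2}. The solution is then a sum of $e^{\pm ia_cz}$ multiplied by polynomials in $z$. If it is bounded, the polynomials are constant, and their values belong to the one-dimensional kernels of ${\mathcal S}_0(\pm a_c)$. A real solution of this form is a multiple of a shifted Taylor mode.
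\end{proof}

\section{Appendix}

\begin{Lemma}\label{LA}
Let $f$ be analytic in a neighbourhood of $\Sigma$, and let $|f(s)|\le\sum_{j=-1}^2C_j|s|^j$ in $\Sigma$ with $C_j\ge0$. Then for $s>0$
$$
|(s\partial_s)^2f(s)|\le2.07\,C_{-1}s^{-1}+1.433\,C_0+2.07\,C_1s+5.42\,C_2s^2 .
$$
\end{Lemma}

\begin{proof}
The function $H(\zeta)=\frac{27}8\cosh(3\zeta/2)\sinh^{-3}(3\zeta/2)$ has only one pole in the strip $|\Im\zeta|\le\pi/3$, namely $\zeta=0$, where $H=\zeta^{-3}+O(\zeta)$. It decays like $e^{-3|\Re\zeta|}$. We integrate $H(\zeta)f(se^\zeta)$ over the boundary of the strip and apply the residue theorem. This gives
$$
|(s\partial_s)^2f(s)|\le\frac9{2\pi}\sum_jC_js^j\,{\mathcal J}(2|j|/3),\qquad{\mathcal J}(\lambda)=2\int_0^\infty\frac{\sinh\xi\,\cosh\lambda\xi}{\cosh^3\xi}\,d\xi .
$$
Here ${\mathcal J}(0)=1$ and ${\mathcal J}(1)=2$. The inequality $\cosh\lambda\xi\le1+\lambda^2(\cosh\xi-1)$, valid for $0\le\lambda\le1$, gives ${\mathcal J}(2/3)\le13/9$. The inequality $\cosh\lambda\xi\le2^{\lambda-1}\cosh^\lambda\xi$, valid for $\lambda\ge1$, gives ${\mathcal J}(4/3)\le3\cdot2^{1/3}$. The stated constants follow.
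\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} D. Bian, E. Grenier, G. Iooss, Z. Yang, Couette Taylor instabilities in the small-gap regime, arXiv:2601.14806 (2026).
\bibitem{B2} D. Bian, E. Grenier, G. Iooss, Z. Yang, Couette Taylor instabilities for counter-rotating cylinders in the small-gap regime, arXiv:2603.19704 (2026).
\bibitem{Ch} S. Chandrasekhar, {\it Hydrodynamic and Hydromagnetic Stability}, Clarendon Press, Oxford, 1961.
\bibitem{DH} R.C. DiPrima, P. Hall, Complex eigenvalues for the stability of Couette flow, Proc. Roy. Soc. London A 396 (1984), 75--94.
\bibitem{HJS} H. Hedenmalm, S. Jakobsson, S. Shimorin, A biharmonic maximum principle for hyperbolic surfaces, J. Reine Angew. Math. 550 (2002), 25--75.
\bibitem{HA} I.H. Herron, H.N. Ali, The principle of exchange of stabilities for Couette flow, Quart. Appl. Math. 61 (2003), 279--293.
\bibitem{KNZ} V. Kozlov, S. Nazarov, G. Zavorokhin, Modeling of fluid flow in a flexible vessel with elastic walls, arXiv preprint, January 2021.
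\bibitem{KR} M.G. Krein, M.A. Rutman, Linear operators leaving invariant a cone in a Banach space, Uspekhi Mat. Nauk 3:1 (1948), 3--95.
\bibitem{PS} A. Pellew, R.V. Southwell, On maintained convective motion in a fluid heated from below, Proc. Roy. Soc. London A 176 (1940), 312--343.
\bibitem{SSV} R.L. Schilling, R. Song, Z. Vondra\v cek, {\it Bernstein Functions}, 2nd ed., De Gruyter, Berlin, 2012.
\bibitem{Ta} G.I. Taylor, Stability of a viscous liquid contained between two rotating cylinders, Phil. Trans. Roy. Soc. London A 223 (1923), 289--343.
\bibitem{Ve} W. Velte, Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier--Stokesschen Gleichungen beim Taylorproblem, Arch. Rational Mech. Anal. 22 (1966), 1--14.
\bibitem{We} H.F. Weinberger, Exchange of stability in Couette flow, in {\it Bifurcation Theory and Nonlinear Eigenvalue Problems}, Benjamin, New York, 1969.
\bibitem{Yu1} V.I. Yudovich, Secondary flows and fluid instability between rotating cylinders, J. Appl. Math. Mech. 30 (1966), 822--833.
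\bibitem{Yu2} V.I. Yudovich, Eleven great problems of mathematical hydrodynamics, Mosc. Math. J. 3 (2003), 711--737.
\end{thebibliography}
\end{document}
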